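\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\st}{st}
\renewcommand{\emph}{\textbf}

\begin{document}

\title[Orbits and stabilizers of counting quasimorphisms]{Orbits and stabilizers of counting quasimorphisms\\ on free groups}
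\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the action of $\Out(F_n)$ on the bounded cohomology classes represented by finite sums of Brooks quasimorphisms. We prove that the stabilizer of every such class is of type VF. We give algorithms which compute a finite presentation of the stabilizer and decide whether two classes lie in the same orbit. They rest on a version of Whitehead's theorem in which word length is replaced by the rank of a cross-ratio. The same method solves the orbit problem for rational subsets of $F_n$. We also show that a non-zero class of this kind which is fixed by a fully irreducible automorphism is a multiple of the Euler class of a surface.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Counting quasimorphisms and automorphisms}
Let $F=F_n$ be the free group with basis $S=\{a_1,\dots,a_n\}$, where $n\ge2$, and put $\bar S=S\cup S^{-1}$. Given a non-empty reduced word $w$, let $\rho_w(g)$ be the number of occurrences of $w$ in the reduced word $g$, overlaps allowed. Brooks \cite{Brooks} observed that $\varphi_w=\rho_w-\rho_{w^{-1}}$ is a quasimorphism. This means that $f=\varphi_w$ has finite defect
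\[
D(f)=\sup_{g,h\in F}|f(gh)-f(g)-f(h)|.
\]
A finite real linear combination of the $\varphi_w$ is called a \emph{counting quasimorphism}. Modulo bounded functions, these form the \emph{Brooks space} $\widehat\B(F)$. The quotient
\[
\B:=\widehat\B(F)/\Hom(F,\R)
\]
is a subspace of the bounded cohomology $H^2_b(F;\R)$, and we call its elements \emph{counting classes}. Hartnick and Schweitzer \cite{HS} showed that both spaces are invariant under $\Out(F)$. This article is about the following problem.

\begin{problem}\label{Problem}
Given a counting class, compute its stabilizer in $\Out(F)$. Given two counting classes, decide whether they lie in the same orbit.
\end{problem}

\subsection{Earlier work}
Hartnick and Talambutsa \cite{HT} determined the linear relations between counting quasimorphisms, and they name the computation of stabilizers in the Brooks space as a motivation. Their algorithms \cite{HT,HT2} test whether a given automorphism fixes a given class, but do not say which automorphisms to test. Hase \cite{Hase} proved that no non-zero counting class is fixed by all of $\Out(F)$. Outside $\B$ there are many fixed classes, by work of Brandenbursky--Marcinkowski \cite{BM} and Fournier-Facio--Wade \cite{FW}. To our knowledge it was not known whether stabilizers of counting classes are finitely generated.

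For words, the analogue of Problem \ref{Problem} is classical. Whitehead \cite{Whitehead} solved the orbit problem, McCool \cite{McCool} found finite presentations of the stabilizers, and Culler and Vogtmann \cite{CV} obtained their higher finiteness properties. Gersten \cite{Gersten} and Bestvina--Feighn--Handel \cite{BFH} extended the theory to finitely generated subgroups. In all these cases one minimizes the number of edges of a finite graph. A counting class has many representatives, with coefficients of both signs, so there is no obvious graph to use. We will minimize the rank of a matrix instead.

\subsection{Orbits and stabilizers}
A group is of \emph{type VF} if it has a subgroup of finite index with a finite classifying space. Such a group is finitely presented. Our main result solves Problem \ref{Problem}.

\begin{thm}[Orbits and stabilizers]\label{Main}
\leavevmode
\begin{enumerate}[(i)]
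\item The stabilizer in $\Out(F_n)$ of every counting class is of type VF.
\item There is an algorithm which, given a counting quasimorphism with rational coefficients, computes generators and a finite presentation for the stabilizer of its class.
\item There is an algorithm which, given two such quasimorphisms, decides whether their classes lie in the same orbit. If they do, it finds an automorphism taking one to the other.
\end{enumerate}
The same statements hold for finite tuples of counting classes.
\end{thm}

Stabilizers in the Brooks space itself can be read off from this.

\begin{cor}\label{BrooksSpace}
Let $f$ be a counting quasimorphism, let $\bar f(g)=\lim_k f(g^k)/k$, and let $\Gamma$ be the stabilizer of the class of $f$ in $\B$. Then $\Gamma$ acts affinely on $\bar f+\Hom(F,\R)\cong\R^n$, and the stabilizer of $[f]\in\widehat\B(F)$ is the point stabilizer
\[
\{\gamma\in\Gamma\mid \bar f(\gamma(a_i))=\bar f(a_i)\text{ for }i=1,\dots,n\}.
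\]
If $f$ has rational coefficients, then $\Gamma$ and its affine action are computable.
\end{cor}

\begin{rem}
Theorem \ref{Main}(i) is false in $\widehat\B(F)$. If $t_1,\dots,t_n$ are linearly independent over $\mathbb Q$, then the stabilizer of $\sum t_i\varphi_{a_i}$ is the kernel of $\Out(F_n)\to{\rm GL}_n(\Z)$. For $n\ge3$ this kernel has infinitely generated homology in degree $2n-4$ \cite{BBM}.
\end{rem}

\subsection{A Whitehead theorem for counting classes}\label{IntroLength}
Let $f$ be a combination of the $\varphi_w$ with $|w|\le N$. For $s\in S$ consider the matrix
\[
\big(f(usv)\big)_{u,v},
\]
where $u$ and $v$ run through the words of length $N$ for which $usv$ is reduced. View it as a bilinear form, and restrict it in both variables to vectors with coordinate sum zero. Add up the ranks of the $n$ restricted forms. We will see that the result depends only on the class $\alpha\in\B$ of $f$. We call it the \emph{length} $\ell(\alpha)$.

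Let $\W$ be the finite set of Whitehead automorphisms composed with signed permutations of $S$. We write $\psi^*\alpha$ for the class of $f\circ\psi$.

\begin{thm}[Peak reduction]\label{Peak}
Let $\alpha$ be a counting class.
\begin{enumerate}[(i)]
\item If $\alpha$ does not have minimal length in its orbit, then $\ell(\omega^*\alpha)<\ell(\alpha)$ for some $\omega\in\W$.
\item If $\alpha$ and $\psi^*\alpha$ both have minimal length, then $\psi=\omega_1\cdots\omega_k$ with $\omega_i\in\W$, where every $(\omega_1\cdots\omega_i)^*\alpha$ has minimal length.
\item The orbit of $\alpha$ contains only finitely many classes of each length.
\end{enumerate}
\end{thm}

We deduce (i) and (ii) from Theorem \ref{Spine}, which applies to any invariant submodular function on the clopen subsets of $\partial F$. Its proof is the argument of Culler and Vogtmann \cite{CV}, in the streamlined form of \cite{Vogtmann}, and we give it in full to show that submodularity is all it needs. The submodularity of ranks of submatrices is well known in graph theory, see e.g.\ \cite{OS}. What is new is that the rank of a cross-ratio provides such a function for a counting class, and that it satisfies (iii).

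\subsection{Rational subsets}
A subset of $F$ is \emph{rational} if it is the image of a regular language over $\bar S$. Examples are finite sets, finitely generated subgroups and submonoids, and products of these. Our method applies to them as well.

\begin{thm}\label{Rational}
The stabilizer in $\Aut(F_n)$ of every finite tuple of rational subsets is of type VF, and a finite presentation of it can be computed from automata for the subsets. It is decidable whether two such tuples lie in the same $\Aut(F_n)$-orbit.
\end{thm}

This contains the orbit problems for tuples of words and of subgroups. We have not found the general statement in the literature.

\subsection{Classes fixed by a fully irreducible automorphism}
An outer automorphism is \emph{fully irreducible} if no positive power of it preserves the conjugacy class of a proper non-trivial free factor. If $F$ is the fundamental group of a compact oriented surface, then the bounded Euler class of the surface is a counting class (Example \ref{Euler}). It is fixed by all orientation-preserving mapping classes. We prove a converse.

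\begin{thm}[Rigidity]\label{Rigid}
Suppose that a fully irreducible $\psi\in\Out(F_n)$ fixes a non-zero counting class $\alpha$. Then $\psi$ is induced by a pseudo-Anosov homeomorphism of a compact orientable surface with one boundary component, and $\alpha$ is a multiple of the bounded Euler class of that surface.
\end{thm}

Every subgroup of $\Out(F_n)$ either contains a fully irreducible element or virtually preserves the conjugacy class of a proper non-trivial free factor. This is the alternative of Handel and Mosher, see \cite{Horbez}. So the stabilizer of a non-zero counting class is of the second kind, unless the class is a multiple of such an Euler class.

\subsection{Outlook and open problems}
We do not solve the orbit problem in $\widehat\B(F)$. Theorem \ref{Main} reduces it to the orbit problem for the affine action in Corollary \ref{BrooksSpace}. To go further one would like a description of all stabilizers in terms of splittings of $F$, extending Theorem \ref{Rigid}. We also leave open the case of non-overlapping counting quasimorphisms, whose boundary cocycles need not be locally constant.

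\subsection{Organization of the article}
Section \ref{SecCocycles} identifies counting classes with cocycles on $\partial F$. Section \ref{SecRank} introduces cut ranks and proves the finiteness statements. Section \ref{SecSpine} establishes peak reduction for arbitrary cut functions. Theorems \ref{Main}, \ref{Peak} and \ref{Rational} are deduced in Section \ref{SecAlgo}, and Theorem \ref{Rigid} is proved in Section \ref{SecRigid}.

\section{Counting classes as boundary cocycles}\label{SecCocycles}

In this section we describe $\B$ without reference to a basis of $F$. The description is an elementary counterpart of that of $H^2_b$ by measurable boundary cocycles \cite{BuM}.

\subsection{Cocycles and cross-ratios}
Let $\mathcal Z$ be the space of $F$-invariant alternating functions $c\colon(\partial F)^3\to\R$ which satisfy the cocycle identity
\[
c(x,y,z)=c(x,y,o)+c(y,z,o)+c(z,x,o)
\]
and are locally constant on the set of triples of distinct points. Automorphisms of $F$ extend to homeomorphisms of $\partial F$, so $\Out(F)$ acts on $\mathcal Z$ by pull-back.

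Three distinct boundary points span a tripod in the Cayley tree. We say that $c$ has \emph{range} at most $r\ge1$ if its value depends only on the first $r$ edges of the three legs. Since $F$ acts cocompactly on distinct triples, every $c\in\mathcal Z$ has finite range. Hence $c$ is given by a finite table and takes finitely many values.

A \emph{primitive} of $c$ is an antisymmetric function $M$ on $(\partial F)^2$ such that $c(x,y,z)=M(x,y)+M(y,z)+M(z,x)$. An example is $c(\cdot,\cdot,o)$. For $U\subset\partial F$ let $\R_0[U]$ be the space of finite formal sums of points of $U$ with coefficient sum zero. A primitive defines an antisymmetric bilinear form $b$ on $\R_0[\partial F]$, the \emph{cross-ratio} of $c$. It does not depend on the primitive, because
\begin{equation}\label{cross}
\begin{split}
b(x-x',y-y')&=M(x,y)-M(x',y)-M(x,y')+M(x',y')\\
&=c(x,y,y')-c(x',y,y').
\end{split}
\end{equation}
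By \eqref{cross}, the cocycle $c$ has range at most $r$ if and only if
\begin{equation}\label{range}
b(x-x',y-y')=0\quad\text{whenever $r$ edges each separate $\{x,x'\}$ from $\{y,y'\}$.}
\end{equation}

\subsection{The cocycle of a counting quasimorphism}
For a counting quasimorphism $f$ and $x,y,z\in F$ put
\[
\delta f(x,y,z)=f(x^{-1}y)+f(y^{-1}z)+f(z^{-1}x).
\]
The occurrences of words within a single leg of the tripod cancel in this sum. Only those with the centre as an interior vertex remain. So $\delta f(x,y,z)$ is eventually constant as $x,y,z$ converge to distinct boundary points. The limit, extended by zero to the other triples, is a cocycle $c_f\in\mathcal Z$.

\begin{prop}\label{Iso}
The map $f\mapsto c_f$ induces an $\Out(F)$-equivariant isomorphism $\B\to\mathcal Z$.
\end{prop}
\begin{proof}
\textsc{Step 1 (The map is well defined):} Clearly $c_f=0$ for a homomorphism $f$. By \cite[Theorem 1.3(iii)]{HT}, every bounded counting quasimorphism is a linear combination of the functions $\varphi_w-\sum_s\varphi_{sw}$, where $s$ runs through the letters for which $sw$ is reduced. Such a function equals $p(g)-p(g^{-1})$, where $p(g)=1$ if $g$ begins with $w$ and $p(g)=0$ otherwise. On a tripod with long legs the six resulting terms of $\delta f$ cancel in pairs.

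\textsc{Step 2 (Surjectivity):} Let $c\in\mathcal Z$ have range at most $r$. For a non-trivial reduced path $\lambda$ in the Cayley tree, let $\lambda^+\in\partial F$ be the point reached by repeating the label of its last edge forever. Let $\lambda^-$ be the corresponding point for the reversed path. Given a primitive $M$, put $P(\lambda)=M(\lambda^-,\lambda^+)$, and put $P=0$ on trivial paths. For $\lambda=e_1\cdots e_m$ with $m\ge2$ define
\[
t(\lambda)=P(e_1\cdots e_m)-P(e_2\cdots e_m)-P(e_1\cdots e_{m-1})+P(e_2\cdots e_{m-1}).
\]
If $m\ge3$, then $t(\lambda)=b(e_1^--e_2^-,\,e_m^+-e_{m-1}^+)$. This does not depend on $M$, and by \eqref{range} it vanishes for $m\ge r+2$. If $m=2$, we use the primitive $M_v=c(\cdot,\cdot,v\xi)$, where $v$ is the middle vertex and $\xi\in\partial F$ is fixed once and for all.

Then $t(\lambda)$ depends only on the word read along $\lambda$, and it changes sign under reversal. So $f=\sum_w t(w)\rho_w$ is a counting quasimorphism.

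Suppose that a vertex $v$ divides a path $\lambda$ into $\lambda_1$ and $\lambda_2$. The sum of $t$ over all subpaths with $v$ as an interior vertex telescopes to $P(\lambda)-P(\lambda_1)-P(\lambda_2)$, computed with $M_v$. Apply this to the three sides of a tripod with centre $v$ and outgoing legs $\mu_1,\mu_2,\mu_3$. The terms $P(\mu_i)$ cancel, and the total is $c(\mu_1^+,\mu_2^+,\mu_3^+)$. Letting the legs grow gives $c_f=c$.

\textsc{Step 3 (Injectivity and equivariance):} For $c\in\mathcal Z$, let $\beta(c)\in H^2_b(F;\R)$ be the class of $(x,y,z)\mapsto c(x\xi,y\xi,z\xi)$. As for any invariant cocycle on an $F$-set, this class does not depend on $\xi\in\partial F$. Hence $\beta$ is equivariant.

Choose $\xi$ with trivial stabilizer, let $\xi_k$ be its prefixes, and put $f_k(g)=f(\xi_k^{-1}g\xi_k)$. Then $|f_k-f|\le2D(f)$ and
\[
c_f(x\xi,y\xi,z\xi)=\lim_k\delta f_k(x,y,z).
\]
A subsequence of $(f_k)$ converges pointwise to a function at bounded distance from $f$. Therefore $\beta(c_f)=[\delta f]$. Together with Step 2, this shows that $\beta$ is an equivariant inverse.
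\end{proof}

From now on we identify counting classes with elements of $\mathcal Z$.

\begin{example}\label{Euler}
Let $F=\pi_1\Sigma$, where $\Sigma$ is a compact oriented hyperbolic surface with geodesic boundary. Then $\partial F$ is a subset of the circle. The cyclic order defines a cocycle ${\rm or}\in\mathcal Z$ with values $\pm1$ on distinct triples. Up to sign it represents twice the bounded Euler class.
\end{example}

\section{Cut ranks}\label{SecRank}

\subsection{Cut functions}
We treat two cases in parallel. In the \emph{outer case} we put $\Omega=\partial F$ and $\mathsf G=\Out(F)$. In the \emph{based case} we put $\Omega=F$ and $\mathsf G=\Aut(F)$.

For $s\in\bar S$, let $U_s\subset\Omega$ be the set of reduced words beginning with $s$. Note that $sU_{s^{-1}}=U_s^c$. Let $\mathfrak A$ be the Boolean algebra generated by the translates of the $U_s$. In the outer case it consists of the clopen sets. In the based case it consists of the sets $U$ for which $Ug\,\triangle\,U$ is finite for every $g\in F$. So $\mathfrak A$ is invariant under $\Aut(F)$.

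Two subsets $U,V$ of a set \emph{cross} if $U\cap V$, $U\cap V^c$, $U^c\cap V$ and $U^c\cap V^c$ are all non-empty.

\begin{definition}
A \emph{cut function} is a map $\kappa\colon\mathfrak A\to\N_0$ such that $\kappa(gU)=\kappa(U)=\kappa(U^c)$ for all $g\in F$, and
\begin{equation}\label{submod}
\kappa(U\cap V)+\kappa(U\cup V)\le\kappa(U)+\kappa(V)
\end{equation}
whenever $U$ and $V$ cross.
\end{definition}

Sums of cut functions are cut functions. Our examples come from the following standard fact.

\begin{lem}\label{RankLemma}
Let $N$ be a real matrix indexed by $\Omega\times\Omega$. Then $U\mapsto\rk N|_{U\times U^c}$ satisfies \eqref{submod} for all $U,V\subset\Omega$.
\end{lem}
\begin{proof}
By exhaustion we may replace $\Omega$ by a finite set. Let $E(U)\subset\R^\Omega$ be spanned by the rows $N(x,\cdot)$ with $x\in U$ and by the functions supported in $U$. Then $\dim E(U)=\#U+\rk N|_{U\times U^c}$. The claim follows from $E(U\cup V)=E(U)+E(V)$ and $E(U\cap V)\subset E(U)\cap E(V)$.
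\end{proof}

\subsection{The cut rank of a counting class}
Let $c\in\mathcal Z$ have cross-ratio $b$. For a clopen set $U\subset\partial F$ define
\[
\kappa_c(U)=\rk b|_{\R_0[U]\times\R_0[U^c]},\qquad \ell(c)=\sum_{s\in S}\kappa_c(U_s).
\]
For $c=c_f$, formula \eqref{cross} shows that $b$ is the limit of the mixed differences of $f(x^{-1}y)$. So $\ell(c_f)$ is the length defined in Subsection \ref{IntroLength}.

\begin{lem}\label{CutLemma}
The map $\kappa_c$ is a cut function, and $\kappa_{\psi^*c}(U)=\kappa_c(\psi U)$ for all $\psi\in\Aut(F)$.
\end{lem}
\begin{proof}
Write $U$ as a finite union of cylinders, and let $c$ have range at most $r$. Subdivide these cylinders $r$ more times. If $x,x'$ lie in the same small cylinder, then $x-x'$ pairs trivially with $\R_0[U^c]$ by \eqref{range}. So $\kappa_c(U)$ is finite, and it is the rank of an explicit finite matrix. Invariance and equivariance are clear, and $\kappa_c(U)=\kappa_c(U^c)$ because $b$ is antisymmetric.

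If $U$ and $V$ cross, choose $o\in U\cap V$ and $o'\notin U\cup V$, and put $N(x,y)=b(x-o,y-o')$. Each of the four sets $Y$ in \eqref{submod} contains $o$ and misses $o'$. Hence $\kappa_c(Y)=\rk N|_{Y\times Y^c}$, and Lemma \ref{RankLemma} applies.
\end{proof}

The next lemma is a linear version of the classical bound for definite automata \cite{PRS}.

\begin{lem}\label{RangeLemma}
Every $c\in\mathcal Z$ has range at most $2\ell(c)+1$.
\end{lem}
\begin{proof}
For an oriented edge $e$ of the Cayley tree, let $U_e$ be the set of boundary points towards which $e$ points. Let $V_e$ be the quotient of $\R_0[U_e]$ by the vectors which pair trivially with $\R_0[U_e^c]$. Its dimension is $\kappa_c(U_e)$. If $e'$ follows $e$ in a reduced path, then $U_{e'}\subset U_e$, and the inclusion induces a linear map $V_{e'}\to V_e$.

Let $V_e^k\subset V_e$ be spanned by the images of the spaces $\R_0[U_{e_k}]$, where $e=e_0,e_1,\dots,e_k$ runs through the reduced paths beginning with $e$. Then $V_e^{k+1}\subset V_e^k$. Moreover, $V_e^{k+1}$ is the sum of the images of the $V_{e'}^k$ over the successors $e'$ of $e$. So if $V_e^{k+1}=V_e^k$ for all $e$, then the same holds for all larger $k$.

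By invariance, $\dim V_e^k$ depends only on the label of $e$. Let $d_k$ be the sum of these dimensions over the $2n$ labels. Then $d_0=2\ell(c)$, and $d_k=0$ for large $k$ because $c$ has finite range. By the previous paragraph, $d_k$ decreases strictly until it reaches zero. Thus $d_{2\ell(c)}=0$, which is \eqref{range} for $r=2\ell(c)+1$.
\end{proof}

\begin{cor}\label{FiniteClasses}
For every $c\in\mathcal Z$ and every $m$, the orbit of $c$ contains only finitely many elements of length at most $m$.
\end{cor}
\begin{proof}
All elements of the orbit have the same finite set of values. Those of length at most $m$ have range at most $2m+1$, and there are only finitely many such tables.
\end{proof}

\subsection{The cut rank of a rational subset}
By a theorem of Benois \cite{Benois}, a subset $L\subset F$ is rational if and only if its reduced words form a regular language. An automaton for this language can be computed from any automaton defining $L$. In particular, equality of rational subsets is decidable, and $\psi^*L:=\psi^{-1}(L)$ is computable for $\psi\in\Aut(F)$.

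Let $N(x,y)=1$ if $x^{-1}y\in L$, and $N(x,y)=0$ otherwise. In the based case define
\[
\kappa_L(U)=\rk N|_{U\times U^c}+\rk N|_{U^c\times U},\qquad \ell(L)=\sum_{s\in S}\kappa_L(U_s).
\]
For example, $\ell(\{w\})$ is the word length of $w$.

\begin{lem}\label{FiniteSubsets}
If $L$ is rational, then $\kappa_L$ is a cut function and $\kappa_{\psi^*L}(U)=\kappa_L(\psi U)$. For every $m$ there are only finitely many rational subsets with $\ell(L)\le m$.
\end{lem}
\begin{proof}
Let $s\in\bar S$. The rows of $N|_{U_s^c\times U_s}$ are indexed by the words $u^{-1}$ with $us$ reduced. The row of $u^{-1}$ records the set of words $v$ for which $usv$ is reduced and lies in $L$. These sets are residuals of a regular language, so there are finitely many distinct rows, and the rank is finite and computable. By Lemma \ref{RankLemma}, $\kappa_L$ is then finite on all of $\mathfrak A$ and satisfies \eqref{submod}. The invariance properties are clear.

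If $\ell(L)\le m$, then each of these $2n$ matrices has rank at most $m$. Its entries are $0$ and $1$, so it has at most $2^m$ distinct rows. Counting also the empty word and the unreduced words, the language of reduced words of $L$ has at most $2n2^m+2$ residuals. By the Myhill--Nerode theorem, it is accepted by an automaton with this many states.
\end{proof}

\section{Peak reduction for cut functions}\label{SecSpine}

\subsection{Roses and ideal edges}
We recall the spine of outer space \cite{CV} and its based version \cite{HV}. A \emph{marked graph} is a finite connected graph without separating edges, together with an identification of its fundamental group with $F$. In the outer case the identification is given up to conjugation, and all vertices have valence at least three. In the based case there is a base vertex, which alone may have valence two.

Write $G\ge G'$ if $G'$ is obtained from $G$ by collapsing a forest. The \emph{spine} $K$ is the geometric realization of this poset. It is locally finite, and $\mathsf G$ acts on it with finite stabilizers.

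A \emph{rose} is a marked graph with one vertex. The roses are the translates $\psi R_0$ of the rose $R_0$ whose petals are labelled by $S$. The \emph{star} $\st(R)$ of a rose $R$ is the subcomplex spanned by all $G\ge R$. The stars are cones and they cover $K$. By Nielsen's generating set for $\Aut(F)$, the spine is connected.

Fix a rose $R$, and use a basis representing it to define the sets $U_s$. Let $H$ be the set of the $2n$ letters, with an extra element $*$ in the based case. For $A\subset H$ let $U_A$ be the union of the $U_s$ with $s\in A$, together with the identity element if $*\in A$. We say that $A$ \emph{splits} a letter $s$ if it contains exactly one of $s$ and $s^{-1}$.

An \emph{ideal edge} is a partition $\{A,H\setminus A\}$ which splits some letter and whose sides have at least two elements each. We denote it by either of its sides. Two ideal edges are \emph{compatible} if they do not cross. The graphs $G\ge R$ correspond to the sets of pairwise compatible ideal edges. To obtain $G$, one replaces the vertex of $R$ by a tree whose edges induce the given partitions.

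Inserting one ideal edge $A$ and collapsing a petal split by $A$ gives a new rose. We call this a \emph{move}. The set $\W\subset\mathsf G$ consists of those $\omega$ for which $\omega R_0$ is equal to $R_0$ or one move away from it.

An edge of a marked graph, lifted to the universal cover, divides $\Omega$ into two sets in $\mathfrak A$. This partition is unchanged when other edges are collapsed. For the edge $A$ it is a translate of $\{U_A,U_A^c\}$. A cut function $\kappa$ therefore assigns a \emph{weight} to every edge. Let $\kappa(R)$ be the sum of the weights of the petals of $R$.

\begin{thm}\label{Spine}
Let $\kappa$ be a cut function, and let $K_m$ be the union of the stars of the roses with $\kappa(R)\le m$.
\begin{enumerate}[(i)]
\item Each $K_m$ is empty or contractible.
\item Any two roses with $\kappa(R)\le m$ are joined by a sequence of moves through such roses.
\item If $\kappa(R)$ is not minimal, then some move from $R$ strictly decreases it.
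\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{Spine}}

\textsc{Step 1 (Breaking ties):} For $w\ne1$ we define a cut function $\iota_w$. In the based case it is $\kappa_{\{w\}}$. In the outer case, $\iota_w(U)$ is the number of cosets $g\langle w\rangle$ such that $U$ contains exactly one of the two points $gw^{\pm\infty}$. Thus $\iota_w(R)$ is the length, respectively the cyclic length, of $w$ in the rose $R$.

Choose a basis $x_1,\dots,x_n$ of $F$. List the non-trivial elements of $F$ as $w_1,w_2,\dots$, beginning with the $x_i$ and continuing with the $x_ix_j^{\pm1}$ for $i<j$. Put
\[
|U|=\big(\kappa(U),\iota_{w_1}(U),\iota_{w_2}(U),\dots\big)\in\Z^{\N},
\]
where the group $\Z^\N$ is ordered lexicographically. This function is invariant and symmetric, and it satisfies \eqref{submod} for crossing sets. Let $\|R\|$ be the sum of the corresponding weights of the petals of $R$.

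We use three standard facts about length functions \cite{CM,CV}.
\begin{itemize}
\item Distinct roses have distinct sequences $(\iota_{w_i}(R))_i$.
\item Only finitely many roses share given values of the first $n^2$ terms.
\item The rose of the basis $x_1,\dots,x_n$ has the lexicographically smallest sequence.
\end{itemize}
The last two hold in the outer case because the lengths of $x_i$, $x_j$ and $x_ix_j^{\pm1}$ determine the distance between the axes of $x_i$ and $x_j$. In the based case they are immediate. The first two facts show that $\|\cdot\|$ well-orders the roses.

\textsc{Step 2 (The lower part of a star):} Fix a rose $R$. Write $|A|=|U_A|$ for $A\subset H$, and $|s|=|U_s|=|s^{-1}|$ for a letter $s$. Call $A$ \emph{reductive} if it splits a letter $s$ with $|A|<|s|$. A reductive set is an ideal edge, since a singleton or its complement cannot be reductive. The corresponding move decreases $\|R\|$.

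Let $K_{<R}$ be the union of the stars of the smaller roses. Let $G\ge R$ correspond to a set $\Phi$ of ideal edges, which we view as a maximal tree of $G$. The roses below $G$ are obtained by collapsing maximal trees, and a tree of larger total weight gives a smaller rose. If $\Phi$ does not have maximal weight, then its weight can be increased by exchanging a single edge. An edge $A\in\Phi$ can be exchanged for a petal $s$ precisely when $A$ splits $s$. Hence $G$ lies in $K_{<R}$ if and only if $\Phi$ contains a reductive edge.

So $\st(R)\cap K_{<R}$ is the realization of the poset of such sets $\Phi$. Discarding the non-reductive edges is an order-preserving retraction $\Phi\mapsto\Phi'$ with $\Phi'\subset\Phi$. It follows that $\st(R)\cap K_{<R}$ is homotopy equivalent to the flag complex $Z$ of reductive ideal edges, in which compatible edges are joined.

\textsc{Step 3 (Uncrossing):} Assume that $Z$ is non-empty. Choose a set $B$ and a letter $t\in B$ with $t^{-1}\notin B$ such that $d=|t|-|B|$ is maximal. Then $d>0$, and
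\begin{equation}\label{maximal}
|C|\ge|s|-d\quad\text{whenever $C\subset H$ splits $s$.}
\end{equation}
Let $A$ be a reductive edge crossing $B$, with its side chosen so that $t\in A$. Put
\[
C_1=A\cap B,\quad C_2=A\setminus B,\quad D_1=H\setminus(A\cup B),\quad D_2=B\setminus A.
\]
We claim that $D_1$ or $D_2$ is reductive.

Choose $s\in A$ with $s^{-1}\notin A$ and $|A|<|s|$. By \eqref{submod} and symmetry,
\[
|C_i|+|D_i|\le|A|+|B|<|s|+|t|-d\qquad(i=1,2).
\]
By \eqref{maximal}, if $C_i$ splits $t$ then $|D_i|<|s|$, and if $C_i$ splits $s$ then $|D_i|<|t|$. The set $C_1$ splits $t$, so $|D_1|<|s|$. There are three cases.
\begin{itemize}
\item Suppose $s^{-1}\in D_1$. Then $D_1$ splits $s$, so it is reductive.
\item Suppose $s^{-1}\in D_2$ and $t^{-1}\in C_2$. Then $C_2$ splits $t$, so $|D_2|<|s|$. As $D_2$ splits $s$, it is reductive.
\item Suppose $s^{-1}\in D_2$ and $t^{-1}\in D_1$. Then $D_1$ splits $t$ and $D_2$ splits $s$. If $s\in C_1$, then $|D_1|<|t|$ and $D_1$ is reductive. If $s\in C_2$, then $|D_2|<|t|$ and $|D_1|<|s|$. So $D_1$ is reductive when $|s|\le|t|$, and $D_2$ is reductive otherwise.
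\end{itemize}
This proves the claim.

\textsc{Step 4 ($Z$ is empty or contractible):} Assume that $Z$ is non-empty. We delete the vertices of $Z$ which cross $B$, one at a time. We denote each vertex by its side containing $t$. Among the remaining vertices which cross $B$, let $A$ be maximal under inclusion. Let $D\in\{D_1,D_2\}$ be a reductive set given by Step 3. It is compatible with $A$ and with $B$, so it has not been deleted.

Let $A'\ne A$ be a remaining vertex compatible with $A$. If $A'\subset A$ or $A^c\subset A'$, then $A'$ is compatible with $D$, because $D\subset A^c$. Otherwise $A\subsetneq A'$, and $A'$ does not cross $B$ by maximality. Since $A'$ meets both $B$ and $B^c$, its complement is then contained in $D_1$ or in $D_2$. Again $A'$ is compatible with $D$.

Hence the link of $A$ is a cone with apex $D$, and deleting $A$ does not change the homotopy type. When all vertices crossing $B$ are gone, what is left is a cone with apex $B$.

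\textsc{Step 5 (Conclusion):} Build $K$ by adding the stars of the roses in increasing order. Each star is contractible, and it meets the union of the earlier ones in an empty or contractible set. By transfinite induction, all components are contractible at every stage, and distinct components never merge. Since $K$ is connected, only the first star meets the earlier ones in the empty set. So every non-empty initial union of stars is contractible, which proves (i).

It also follows that every rose except the first has a reductive edge. Starting from any rose, finitely many moves that decrease $\|\cdot\|$ thus lead to the first one. These moves do not increase $\kappa$, which proves (ii).

For (iii), choose the basis in Step 1 to represent $R$. As $\kappa(R)$ is not minimal, there is a move to a rose $R'$ with $\|R'\|<\|R\|$. The sequence $(\iota_{w_i}(R'))_i$ is larger than that of $R$. Therefore $\kappa(R')<\kappa(R)$. \qed

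\section{Computing orbits and stabilizers}\label{SecAlgo}

\subsection{Finiteness properties}
In the outer case, let $X$ be a finite tuple of counting classes. In the based case, let $X$ be a finite tuple of rational subsets. Let $\kappa_X$ and $\ell(X)$ be the sums of the cut functions and of the lengths of its entries. Let $\Gamma\le\mathsf G$ be the stabilizer of $X$. By Lemmas \ref{CutLemma} and \ref{FiniteSubsets},
\begin{equation}\label{dictionary}
\kappa_X(\psi R_0)=\ell(\psi^*X)\qquad\text{for all }\psi\in\mathsf G.
\end{equation}
The moves from $\psi R_0$ lead to the roses $\psi\omega R_0$ with $\omega\in\W$.

\begin{proof}[Proof of Theorem \ref{Peak}]
By \eqref{dictionary}, Part (i) is Theorem \ref{Spine}(iii). For Part (ii), apply Theorem \ref{Spine}(ii) to the roses $R_0$ and $\psi R_0$, and note that the stabilizer of $R_0$ is contained in $\W$. Part (iii) is Corollary \ref{FiniteClasses}. The same proof applies to every tuple $X$ as above, using Lemma \ref{FiniteSubsets} in the based case.
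\end{proof}

\begin{prop}\label{VF}
Let $m$ be the minimal length in the orbit of $X$. Then $\Gamma$ acts properly and cocompactly on the contractible complex $K_m$ associated with $\kappa_X$. In particular, $\Gamma$ is of type VF.
\end{prop}
\begin{proof}
The group $\Gamma$ preserves $\kappa_X$, and hence $K_m$. If $\psi_1^*X=\psi_2^*X$, then $\psi_2\psi_1^{-1}$ lies in $\Gamma$ and maps $\psi_1R_0$ to $\psi_2R_0$. The orbit of $X$ has finitely many elements of length $m$. So there are finitely many $\Gamma$-orbits of roses with $\kappa_X(R)=m$. Stars are finite complexes, so the action is cocompact. Finally, $\mathsf G$ has a torsion-free subgroup of finite index, and its intersection with $\Gamma$ acts freely on $K_m$.
\end{proof}

\subsection{The algorithm}
We now assume that counting classes have rational coefficients, and we store them as finite tables of values of their cocycles. Equality and length are then computable.

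So is $\omega^*c$ for $\omega\in\W$. Indeed, each $\omega U_s$ is a translate of a set $U_A$, so \eqref{dictionary} gives $\ell(\omega^*c)$ as a sum of ranks of explicit matrices. Lemma \ref{RangeLemma} then bounds the range of $\omega^*c$. Its table is found by evaluating $c$ on the images under $\omega$ of finitely many triples of eventually periodic words. For rational subsets, the corresponding statements were noted in Section \ref{SecRank}. Since $\W$ generates $\mathsf G$, membership in $\Gamma$ is decidable.

\noindent\hrulefill
\begin{center}
Algorithm \textsc{Orbit and Stabilizer}
\end{center}
\noindent\textsc{Input}: Two tuples $X$ and $X'$ of the same kind.

\noindent\textsc{Output}: Whether they lie in the same orbit, and generators of $\Gamma$.
\begin{enumerate}[\textsc{Step }1]
\item As long as some $\omega\in\W$ decreases $\ell(X)$, replace $X$ by $\omega^*X$ and record $\omega$. Do the same for $X'$.
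\item Build a graph $\mathcal G$, starting from the vertex $X$. For each vertex $Y$ and each $\omega\in\W$ with $\ell(\omega^*Y)=\ell(Y)$, add an edge from $Y$ to $\omega^*Y$ with label $\omega$. Stop when no new vertex appears.
\item Return \emph{same orbit} if $X'$ is a vertex of $\mathcal G$, and \emph{different orbits} otherwise.
\item Multiply the labels along loops generating $\pi_1(\mathcal G,X)$. Return these products, conjugated back by the automorphism recorded in Step 1.
\end{enumerate}
\noindent\hrulefill

\begin{proof}[Proof of Theorems \ref{Main} and \ref{Rational}]
The stabilizers are of type VF by Proposition \ref{VF}. We apply the three parts of Theorem \ref{Peak} to tuples. By (i), both tuples have minimal length after Step 1. By (iii), Step 2 terminates. By (ii), the vertices of $\mathcal G$ are all the tuples of minimal length in the orbit of $X$, and every element of the stabilizer is read along a loop. So the algorithm is correct. A path from $X$ to $X'$ provides an automorphism taking one to the other.

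It remains to find relations, and we may assume that $X$ has minimal length $m$. Choose a maximal tree in $\mathcal G$. For each vertex, let $\psi$ be the product of the labels along the tree path from $X$ to it. Let $\Delta$ be the union of the stars of the roses $\psi R_0$. Then $\Delta$ is a finite connected complex with $\Gamma\Delta=K_m$.

The set of $\gamma\in\mathsf G$ with $\gamma\Delta\cap\Delta\ne\emptyset$ is finite. It is computed by listing the isomorphisms between the graphs which are vertices of $\Delta$. Hence its intersection $E$ with $\Gamma$ is computable. Since $K_m$ is simply connected, Macbeath's theorem \cite[Theorem I.8.10]{BrH} applies to a small open neighbourhood of $\Delta$. It shows that $\Gamma$ is presented by the generators $E$ and the relations $\gamma_1\gamma_2=\gamma_3$ which hold among them. These relations can be listed, because $\mathsf G$ has solvable word problem.
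\end{proof}

\begin{proof}[Proof of Corollary \ref{BrooksSpace}]
An automorphism $\gamma$ lies in $\Gamma$ if and only if $\bar f\circ\gamma-\bar f$ is a homomorphism. It fixes $[f]\in\widehat\B(F)$ if and only if this homomorphism vanishes, which can be checked on $S$. The numbers $\bar f(\gamma(a_i))$ are computed by counting occurrences in cyclically reduced words.
\end{proof}

\section{Classes fixed by a fully irreducible automorphism}\label{SecRigid}

\subsection{The attracting tree}
Let $\psi\in\Out(F)$ be fully irreducible, with representative $\Psi\in\Aut(F)$. By \cite[Theorem 4.1]{BH}, either $\psi$ is \emph{atoroidal}, i.e.\ has no non-trivial periodic conjugacy class, or it is induced by a pseudo-Anosov homeomorphism of a compact surface with one boundary component.

Let $T$ be the attracting $\R$-tree of $\psi$. Let $\widehat T$ be the union of its metric completion and its boundary, with the observers' topology. This is a compact Hausdorff space which induces the usual topology on finite subtrees. We use the following known facts.

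\begin{enumerate}[(a)]
\item For $p\in T$, the orbit map $g\mapsto gp$ extends to a continuous equivariant surjection $Q\colon\partial F\to\widehat T$. There is a constant $C$ such that $gp$ is within distance $C$ of the arc $[Qx,Qx']$ whenever $g$ lies on the line from $x$ to $x'$. Moreover, $Q\circ\Psi=h\circ Q$ for a homothety $h$ of $T$ with ratio $\lambda\ne1$. See \cite{LL,CHL1}.
\item There is a minimal lamination $\Lambda$, i.e.\ a closed invariant set of unoriented lines in which every orbit is dense, such that $Q$ identifies the two ends of each leaf. If $\psi$ is atoroidal, then any two points with the same image under $Q$ are joined by a finite chain of leaves \cite{KL}. In the surface case, $\Lambda$ is the geodesic lamination dual to $T$, and the same holds with one exception. The ends of a lift of the boundary curve are only limits of the chain of leaves bounding the adjacent complementary region.
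\item Let $\psi$ be atoroidal. The leaves passing through $1\in F$ have a compact image under $Q$ in the completion of $T$. If its convex hull is a finite tree, then $T$ is geometric, i.e.\ dual to a finite foliated $2$-complex \cite{CHL2}.
\item If the attracting trees of $\psi$ and $\psi^{-1}$ are both geometric, then $\psi$ is induced by a surface homeomorphism \cite{Guirardel,HM}.
\end{enumerate}

The set in (c) is usually defined using all lines through $1$ whose ends are identified by $Q$. By (b) this gives the same set, since a chain of leaves joining the ends of such a line contains a leaf through $1$.

Let $c\in\mathcal Z$ have cross-ratio $b$. We say that $c$ \emph{crosses} a line with ends $x,x'$ if $b(x-x',y-y')\ne0$ for some $y,y'\notin\{x,x'\}$. This condition is open and $F$-invariant. So $c$ crosses either all leaves of $\Lambda$ or none.

\begin{lem}\label{Uncrossed}
If $c\in\mathcal Z$ crosses no leaf of $\Lambda$, then $c=0$.
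\end{lem}
\begin{proof}
Suppose that $Qx$, $Qy$ and $Qz$ are distinct. By \eqref{cross}, $c(x,y,z)$ does not change when $x$ is replaced by the other end of a leaf. By (b) and local constancy, it depends only on $Qx$, $Qy$ and $Qz$. Now $Q\times Q\times Q$ is a quotient map, so $c$ descends to a locally constant alternating function on the triples of distinct points of $\widehat T$.

Any such triple lies in a finite subtree with a branch point. In this subtree two of the points can be interchanged along a path of distinct triples. So the function vanishes.

The fibres of $Q$ have empty interior, since otherwise finitely many translates of one fibre would cover $\partial F$. Hence the triples considered are dense, and $c=0$.
\end{proof}

\begin{lem}\label{Arcs}
If $\psi^*c=c$ and $b(x-x',y-y')\ne0$, then the arcs $[Qx,Qx']$ and $[Qy,Qy']$ intersect.
\end{lem}
\begin{proof}
Let $c$ have range at most $r$. The cross-ratio is unchanged when $\Psi^k$ is applied to the four points. By \eqref{range}, the line from $\Psi^kx$ to $\Psi^kx'$ therefore passes within distance $r$ of the line from $\Psi^ky$ to $\Psi^ky'$. By (a), the images of the two arcs under $h^k$ are at a distance bounded independently of $k\in\Z$. This distance is $\lambda^k$ times the distance between the arcs. So the latter is zero, and the arcs intersect.
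\end{proof}

\subsection{Proof of Theorem \ref{Rigid}}
Let $c\ne0$ be fixed by $\psi$. By Lemma \ref{Uncrossed}, $c$ crosses every leaf of $\Lambda$.

\textsc{Step 1 ($\psi$ is not atoroidal):} Suppose that it is. Given a leaf with ends $x,x'$, choose $y,y'\notin\{x,x'\}$ with $b(x-x',y-y')\ne0$. The same inequality holds for all nearby leaves. By Lemma \ref{Arcs}, $Q$ maps all these leaves into the single arc $[Qy,Qy']$.

The leaves through $1$ form a compact set, so their image lies in finitely many arcs. By (c), $T$ is geometric. The same argument applies to $\psi^{-1}$. By (d), $\psi$ is induced by a surface homeomorphism, which is a contradiction.

\textsc{Step 2 (The surface case):} Now $\psi$ is induced by a pseudo-Anosov homeomorphism of a compact surface $\Sigma$ with one boundary component. Give $\Sigma$ a hyperbolic metric with geodesic boundary, and orient its universal cover.

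Let $l$ be a leaf with ends $x,x'$, and let $y,y'\in\partial F$ lie strictly on the same side of $l$. Suppose first that $l$ does not bound a complementary region. Then a set of leaves of positive transverse measure separates $l$ from $y$ and $y'$. So $[Qy,Qy']$ misses $Qx=Qx'$, and Lemma \ref{Arcs} gives $b(x-x',y-y')=0$. Such leaves are dense, so this holds for every leaf by local constancy.

Thus $c(x,x',\cdot)$ takes one value to the left of $l$ and one value to the right. Their difference $j(l)$ does not depend on the direction of $l$. It is non-zero because $c$ crosses $l$.

The function $j$ is locally constant on $\Lambda$. It is invariant under the orientation-preserving elements of $F$, and the other elements change its sign. The lamination remains minimal in the orientation cover of $\Sigma$, since a power of $\psi$ lifts to a pseudo-Anosov map there. Hence $j$ is a non-zero constant, and $\Sigma$ is orientable.

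The cocycle ${\rm or}$ of Example \ref{Euler} also has a constant non-zero jump across the leaves. So $c-t\cdot{\rm or}$ crosses no leaf for a suitable $t\in\R$. By Lemma \ref{Uncrossed}, $c=t\cdot{\rm or}$. \qed

\begin{thebibliography}{99}

\bibitem{Benois} M. Benois, \textit{Parties rationnelles du groupe libre}, C. R. Acad. Sci. Paris S\'er. A 269 (1969).

\bibitem{BBM} M. Bestvina, K.-U. Bux and D. Margalit, \textit{Dimension of the Torelli group for $\Out(F_n)$}, Invent. Math. 170 (2007).

\bibitem{BFH} M. Bestvina, M. Feighn and M. Handel, \textit{A McCool Whitehead type theorem for finitely generated subgroups of $\Out(F_n)$}, Ann. H. Lebesgue 6 (2023).

\bibitem{BH} M. Bestvina and M. Handel, \textit{Train tracks and automorphisms of free groups}, Ann. of Math. 135 (1992).

\bibitem{BM} M. Brandenbursky and M. Marcinkowski, \textit{Aut-invariant norms and Aut-invariant quasimorphisms on free and surface groups}, Comment. Math. Helv. 94 (2019).

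\bibitem{BrH} M. Bridson and A. Haefliger, \textit{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Brooks} R. Brooks, \textit{Some remarks on bounded cohomology}, in: Riemann surfaces and related topics, Ann. of Math. Stud. 97, 1981.

\bibitem{BuM} M. Burger and N. Monod, \textit{Continuous bounded cohomology and applications to rigidity theory}, Geom. Funct. Anal. 12 (2002).

\bibitem{CHL1} T. Coulbois, A. Hilion and M. Lustig, \textit{Non-unique ergodicity, observers' topology and the dual algebraic lamination for $\R$-trees}, Illinois J. Math. 51 (2007).

\bibitem{CHL2} T. Coulbois, A. Hilion and M. Lustig, \textit{$\R$-trees, dual laminations, and compact systems of partial isometries}, Math. Proc. Cambridge Philos. Soc. 147 (2009).

\bibitem{CM} M. Culler and J. Morgan, \textit{Group actions on $\R$-trees}, Proc. London Math. Soc. 55 (1987).

\bibitem{CV} M. Culler and K. Vogtmann, \textit{Moduli of graphs and automorphisms of free groups}, Invent. Math. 84 (1986).

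\bibitem{FW} F. Fournier-Facio and R. Wade, \textit{Aut-invariant quasimorphisms on groups}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{Gersten} S. Gersten, \textit{On Whitehead's algorithm}, Bull. Amer. Math. Soc. 10 (1984).

\bibitem{Guirardel} V. Guirardel, \textit{C\oe ur et nombre d'intersection pour les actions de groupes sur les arbres}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem{HM} M. Handel and L. Mosher, \textit{Parageometric outer automorphisms of free groups}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{HS} T. Hartnick and P. Schweitzer, \textit{On quasioutomorphism groups of free groups and their transitivity properties}, arXiv:1403.2786.

\bibitem{HT} T. Hartnick and A. Talambutsa, \textit{Relations between counting functions on free groups and free monoids}, arXiv:1508.03166.

\bibitem{HT2} T. Hartnick and A. Talambutsa, \textit{Efficient computations with counting functions on free groups and free monoids}, arXiv:2109.14947.

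\bibitem{Hase} A. Hase, \textit{Dynamics of $\Out(F_n)$ on the second bounded cohomology of $F_n$}, arXiv:1805.00366.

\bibitem{HV} A. Hatcher and K. Vogtmann, \textit{Cerf theory for graphs}, J. London Math. Soc. 58 (1998).

\bibitem{Horbez} C. Horbez, \textit{A short proof of Handel and Mosher's alternative for subgroups of $\Out(F_N)$}, Groups Geom. Dyn. 10 (2016).

\bibitem{KL} I. Kapovich and M. Lustig, \textit{Invariant laminations for irreducible automorphisms of free groups}, Q. J. Math. 65 (2014).

\bibitem{LL} G. Levitt and M. Lustig, \textit{Irreducible automorphisms of $F_n$ have north-south dynamics on compactified outer space}, J. Inst. Math. Jussieu 2 (2003).

\bibitem{McCool} J. McCool, \textit{Some finitely presented subgroups of the automorphism group of a free group}, J. Algebra 35 (1975).

\bibitem{OS} S. Oum and P. Seymour, \textit{Approximating clique-width and branch-width}, J. Combin. Theory Ser. B 96 (2006).

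\bibitem{PRS} M. Perles, M. Rabin and E. Shamir, \textit{The theory of definite automata}, IEEE Trans. Electronic Computers EC-12 (1963).

\bibitem{Vogtmann} K. Vogtmann, \textit{Contractibility of Outer space: reprise}, Adv. Stud. Pure Math. 73 (2017).

\bibitem{Whitehead} J. H. C. Whitehead, \textit{On equivalent sets of elements in a free group}, Ann. of Math. 37 (1936).

\end{thebibliography}

\end{document}
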